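\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bheff}{{\bf h}^{\textrm{eff}}}

\begin{document}

\title{A Short Proof of the Rate Gap Bound\\ for Quantization-Based Combining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A limited feedback MIMO downlink in which every mobile performs
quantization-based combining is considered. Jindal bounded the
throughput that this system loses relative to zero-forcing with
perfect channel knowledge. A short, self-contained proof of his bound
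is given, with the same hypotheses and constants. In the basis
supplied by the polar decomposition of the channel, a one-line
identity shows that the norm of the combined channel is the distance
from a Gaussian vector to an independent subspace. This yields both
the distribution of the norm and its independence from the
quantization error. Symmetry, Jensen's inequality and one integration
by parts complete the proof. No Wishart or beta distribution is
needed, and neither is the distribution of the direction of the
combined channel or of its error.
\end{abstract}

\section{Introduction}

A transmitter with $M$ antennas can serve $M$ mobiles at once by
zero-forcing, provided that it knows their channels accurately. When
each channel is described by only $B$ feedback bits the nulls are
misplaced, and the resulting interference costs throughput. For single
antenna mobiles this cost was bounded in \cite{Jindal06}. For mobiles
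with $N<M$ antennas, Jindal \cite{JindalISIT,Jindal08} proposed
\textit{quantization-based combining} (QBC), in which a mobile merges
its antenna outputs so that the resulting vector channel lies as close
as possible to a codeword. The main theorem of \cite{Jindal08} bounds
the rate gap of QBC, and is the basis for reducing the feedback load
from roughly $(M-1)\log_2 P$ to $(M-N)\log_2 P$ bits at SNR $P$.
Later work extends the analysis to several streams per mobile
\cite{SchwarzRupp} and to correlated receive antennas \cite{Bjornson}.

The difficulty in the theorem is that the combiner depends on the
channel, so that the combined channel is not Gaussian. The
distribution of its norm was left as a conjecture in
\cite{JindalISIT}. In \cite{Jindal08} it is obtained from the isotropy
of the combined direction, a change of coordinates, and a result on
inverse Wishart matrices. The rate bound then draws on further facts
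about beta and chi-square variables.

In this paper we replace these steps by an elementary geometric
argument. We express the selected codeword in the basis $\bQ$ of the
polar decomposition $\bH=\bQ\bR$ of the channel. Its coordinates are
independent of $\bH$, because the codebook is isotropic. Since $\bR$
is Hermitian, the equation that defines the combiner can also be read
as saying that the combined norm is a \textit{distance from a point to
a subspace}. After conditioning on the coordinates, the point is
Gaussian and the subspace is independent of it.

Section \ref{sec-system} sets up the model and Section \ref{sec-qbc}
recalls QBC. Section \ref{sec-tput} contains two lemmas and the
theorem, whose proof is completed in the Appendix. Section
\ref{sec-compare} compares the argument with earlier ones, and Section
\ref{sec-conclusion} concludes.

\section{System Model and Preliminaries} \label{sec-system}

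We use the model of \cite{Jindal08}, with $1\le N<M$. The $M$ mobiles
to be served are picked independently of their channels, and we label
them $1,\ldots,M$. Mobile $k$ knows its channel
$\bH_k\in\mathbb{C}^{M\times N}$ and observes $\bH_k^H\bx$ in white
Gaussian noise of unit variance, where the input $\bx$ has power $P$.
All channel entries are iid $\mathcal{CN}(0,1)$. We write $\rho=P/M$
and ignore events of probability zero, such as rank deficiency.

A unit vector is \textit{isotropic} in a subspace if it is uniform on
the unit sphere of that subspace. We write $\Gamma_l$ for the squared
norm of a standard complex Gaussian vector in $l$ dimensions (denoted
$\chi^2_{2l}$ in \cite{Jindal08}). It has mean $l$ and density
\[
p_l(x)=\frac{x^{l-1}e^{-x}}{(l-1)!},\qquad x>0 .
\]

\subsection{Finite Rate Feedback Model}

Mobile $k$ has a codebook $\mathcal{C}_k$ of $2^B$ iid isotropic
vectors in $\mathbb{C}^M$. The codebooks are independent of each other
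and of the channels. The mobile reports one codeword $\hat{\bh}_k$ to
the transmitter without error. Expectations are over both channels and
codebooks.

\subsection{Zero-Forcing Beamforming}

The stream for mobile $j$ is sent with power $\rho$ along a unit
vector $\bv_j$ orthogonal to every $\hat{\bh}_i$ with $i\ne j$. This
determines $\bv_j$ up to a phase. Phases have no effect on rates, so
we take them to be independent and uniform.

\section{Quantization-Based Combining} \label{sec-qbc}

Let the columns of $\bQ_k$ be an orthonormal basis of
$\textrm{span}(\bH_k)$. Under QBC, mobile $k$ reports the codeword
closest to this subspace:
\begin{equation} \label{eq-select}
\hat{\bh}_k=\arg\max_{\bw\in\mathcal{C}_k}\|\bQ_k^H\bw\| .
\end{equation}
It then combines its outputs with the unit vector
$\bg_k\in\mathbb{C}^N$ for which the effective channel
$\bheff_k=\bH_k\bg_k$ is a positive multiple of the projection
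$\bQ_k\bQ_k^H\hat{\bh}_k$. Neither step depends on which orthonormal
basis is used. The \textit{gain} and the \textit{quantization error}
are
\[
G=\|\bheff_k\|^2,\qquad
Z=\sin^2\big(\angle(\hat{\bh}_k,\bheff_k)\big).
\]

\section{Throughput Analysis} \label{sec-tput}

We first describe the gain and the beams as seen by one mobile, and
then bound the rate gap.

\subsection{Channel Statistics}

\begin{lemma} \label{lemma-gain}
The gain $G$ is distributed as $\Gamma_{M-N+1}$ and is independent of
$Z$.
\end{lemma}
\begin{IEEEproof}
Drop the index $k$, and choose the basis $\bQ=\bH\bR^{-1}$, where
$\bR=(\bH^H\bH)^{1/2}$. Then $\bQ^H\bH=\bH^H\bQ=\bR$. Put
$\bb=\bQ^H\hat{\bh}$ and $\ba=\bb/\|\bb\|$. By the definition of QBC,
$\bH\bg=\sqrt{G}\,\bQ\ba$ and $Z=1-\|\bb\|^2$. Multiplying the first
equation by $\bQ^H$ gives $\bR\bg=\sqrt{G}\,\ba$, and therefore
\begin{equation} \label{eq-key}
(\bH{\bf u})^H\bQ\bg={\bf u}^H\bR\bg=\sqrt{G}\,{\bf u}^H\ba
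\qquad\textrm{for all }{\bf u}\in\mathbb{C}^N .
\end{equation}
Thus, within $\textrm{span}(\bH)$, the vector $\bQ\bg$ is a unit
normal to the hyperplane $\bH(\ba^\perp)$, and its inner product with
$\bH\ba$ is $\sqrt{G}$. In other words,
\begin{equation} \label{eq-dist}
G=\textrm{dist}^2\big(\bH\ba,\ \bH(\ba^\perp)\big).
\end{equation}

Given $\bH$, the vectors $\bQ^H\bw$, $\bw\in\mathcal{C}$, are
distributed as the first $N$ coordinates of $2^B$ iid isotropic
vectors, whatever the value of $\bH$. By (\ref{eq-select}), $\bb$ is
the longest of them, so $\bb$ is independent of $\bH$.

Now condition on $\bb$, and extend $\ba$ to an orthonormal basis
$\ba,\ba_2,\ldots,\ba_N$. The vectors
$\bH\ba,\bH\ba_2,\ldots,\bH\ba_N$ are iid standard Gaussian in
$\mathbb{C}^M$. Given the last $N-1$ of them, the component of the
first that is orthogonal to their span is standard Gaussian in $M-N+1$
dimensions. By (\ref{eq-dist}) its squared norm is $G$. Hence $G$ is
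distributed as $\Gamma_{M-N+1}$ for every value of $\bb$, and $Z$ is a
function of $\bb$.
\end{IEEEproof}

\begin{lemma} \label{lemma-beams}
Given $(\bH_k,\mathcal{C}_k)$, the beam $\bv_k$ is isotropic in
$\mathbb{C}^M$, and each $\bv_j$ with $j\ne k$ is isotropic in
$\hat{\bh}_k^\perp$.
\end{lemma}
\begin{IEEEproof}
Applying a fixed unitary $\bU$ to both $\bH_i$ and $\mathcal{C}_i$
preserves their joint law and sends $\hat{\bh}_i$ to
$\bU\hat{\bh}_i$. So the reports of the mobiles $i\ne k$ are iid
isotropic, and they are independent of $(\bH_k,\mathcal{C}_k)$.
Applying $\bU$ to these $M-1$ reports preserves their law and sends
$\bv_k$ to $\bU\bv_k$, up to the uniform phase. If $\bU$ fixes
$\hat{\bh}_k$, it likewise sends $\bv_j$ to $\bU\bv_j$.
\end{IEEEproof}

\subsection{Sum Rate Performance Relative to Perfect CSIT}

With interference treated as noise, the per-user throughput of QBC is
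\[
R_{QBC}(P)=E\left[\log_2\left(1+\frac{\rho S}{1+\rho I}\right)\right],
\qquad
S=|(\bheff_k)^H\bv_k|^2,\quad
I=\sum_{j\ne k}|(\bheff_k)^H\bv_j|^2 .
\]
The benchmark is a downlink with single antenna mobiles and perfect
channel state information at the transmitter (CSIT). Its channels
$\bh_1,\ldots,\bh_M$ are iid standard Gaussian vectors, its unit beam
$\bv_{ZF,k}$ is orthogonal to every $\bh_i$ with $i\ne k$, and its
per-user throughput is
\[
R_{ZF-CSIT}(P)=E\left[\log_2\left(1+\rho|\bh_k^H\bv_{ZF,k}|^2\right)\right].
\]
The rate gap is $\Delta R(P)=R_{ZF-CSIT}(P)-R_{QBC}(P)$. The following
is Theorem 1 of \cite{Jindal08}.

\begin{theorem} \label{thm-gap}
For all $1\le N<M$, all $B$ and all $P>0$,
\[
\Delta R(P)\le\left(\sum_{l=M-N+1}^{M-1}\frac{1}{l}\right)\log_2 e
+\log_2\left(1+P\,\frac{M-N+1}{M}\,
E\left[\sin^2\big(\angle(\hat{\bh}_k,\bheff_k)\big)\right]\right).
\]
\end{theorem}
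\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

By Lemma \ref{lemma-gain}, combining removes $N-1$ Gaussian dimensions
from the gain. Going from $l+1$ dimensions to $l$ costs at most $1/l$
nats, which explains the first term. The second term accounts for the
mean interference. A remark after the proof shows that each $1/l$ may
be lowered to $1/(l+M^2/P)$, so that the bound vanishes as $P\to0$.

\section{Comparison with Earlier Proofs} \label{sec-compare}

Table \ref{table-compare} sets the proof above against that of
\cite{Jindal08}. The main saving comes from (\ref{eq-key}), which
makes it unnecessary to solve for the combiner. The choice of basis
matters here: the identity uses $\bQ^H\bH=\bH^H\bQ$, which generally
fails for a Gram--Schmidt basis.

\begin{table}[h]
\begin{center}
\begin{tabular}{p{1.3in}|p{2.7in}|p{1.9in}}
Step & Proof in \cite{Jindal08} & Present proof \\ \hline
Direction of $\bheff_k$ & Separate lemma on isotropy & Not needed \\ \hline
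Law of the gain & Pseudo-inverse, change of coordinates, inverse Wishart
law cited from \cite{Winters} & The distance formula (\ref{eq-dist}) \\ \hline
Independence of gain and error & Used without a separate argument &
Same conditioning step as the law of the gain \\ \hline
Signal loss & Product of beta and chi-square variables, logarithmic
moments cited from \cite{TulinoVerdu} & One integration by parts \\ \hline
Mean interference & Lemma cited from \cite{Jindal06}, based on isotropy
of the error direction & Second moment of an isotropic beam \\ \hline
\end{tabular}
\end{center}
\caption{Ingredients of the Two Proofs} \label{table-compare}
\end{table}

Several ingredients are not new. Splitting the rate into a signal term
and an interference term, applying Jensen's inequality to the latter,
and the isotropy of the beams in Lemma \ref{lemma-beams} all come from
\cite{Jindal06}, and are also used in \cite{Jindal08}. The law of the
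distance from a Gaussian vector to an independent subspace is the
classical law of the gain of a zero-forcing receiver
\cite{Winters,TseViswanath}. The discussion of the conjecture in
\cite{JindalISIT} already points to this law for a fixed vector.
Separating a Gaussian matrix into an orthonormal frame and a Gram
matrix is a standard device \cite{Muirhead}, and so is integrating a
logarithm by parts against a gamma density \cite{AlouiniGoldsmith}.
Our contribution is the direct reduction of QBC to the classical case,
through (\ref{eq-key}) and the independence of $\bb$ and $\bH$.

The closest later analyses known to us are
\cite{SchwarzRupp,Bjornson}. They address more general models, and we
have not compared their derivations with ours line by line. We know of
no proof of Theorem \ref{thm-gap} simpler than the present one.

\section{Conclusion} \label{sec-conclusion}

In the polar basis, the gain of QBC is the squared distance from a
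Gaussian vector to an independent subspace of dimension $N-1$. Given
this fact, Jindal's rate gap bound follows from rotational symmetry
and elementary calculus, without any result from random matrix theory.

\appendices

\section{Proof of Theorem \ref{thm-gap}}

Let $m=M-N+1$. Let $Y$ be the squared modulus of one coordinate of an
isotropic vector in $\mathbb{C}^M$, independent of $\Gamma_l$, and
define
\[
F(l)=E\left[\ln(1+\rho Y\Gamma_l)\right].
\]

By Lemma \ref{lemma-beams}, $S/G$ has the law of $Y$ given
$(\bH_k,\mathcal{C}_k)$. By Lemma \ref{lemma-gain}, $S$ is therefore
distributed as $Y\Gamma_m$. In the benchmark, $\bv_{ZF,k}$ is
determined by the other channels, so it is isotropic and independent
of $\bh_k$. Hence $|\bh_k^H\bv_{ZF,k}|^2$ is distributed as
$Y\Gamma_M$, and $R_{ZF-CSIT}(P)\ln 2=F(M)$.

The projection of $\bheff_k$ onto $\hat{\bh}_k^\perp$ has squared norm
$GZ$. An isotropic beam in this $(M-1)$-dimensional space captures on
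average a fraction $1/(M-1)$ of that energy, and there are $M-1$
interfering beams. The two lemmas thus give $E[I]=E[GZ]=mE[Z]$. Since
$1+\frac{\rho S}{1+\rho I}\ge\frac{1+\rho S}{1+\rho I}$, Jensen's
inequality yields
\begin{equation} \label{eq-split}
\Delta R(P)\ln 2\le F(M)-F(m)+\ln\left(1+\rho mE[Z]\right).
\end{equation}

Finally, for $l\ge1$ we have $p_{l+1}-p_l=-p_{l+1}'$ and
$p_{l+1}(x)=xp_l(x)/l$. Integrating by parts, for any $c\ge0$,
\begin{equation} \label{eq-parts}
\int_0^\infty\ln(1+cx)\big(p_{l+1}(x)-p_l(x)\big)\,dx
=\frac{1}{l}\int_0^\infty\frac{cx}{1+cx}\,p_l(x)\,dx\le\frac{1}{l}.
\end{equation}
Averaging over $c=\rho Y$ gives $F(l+1)-F(l)\le1/l$. Summing over
$l=m,\ldots,M-1$ and substituting in (\ref{eq-split}) proves the
theorem. \hfill$\blacksquare$

\medskip
\textit{Remark:} The equality in (\ref{eq-parts}) says that
$F(l+1)-F(l)=\frac{1}{l}E\big[\frac{T}{1+T}\big]$ with
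$T=\rho Y\Gamma_l$. Since $E[Y]=1/M$, we have $E[T]=Pl/M^2$. Concavity
of $t/(1+t)$ then gives $F(l+1)-F(l)\le1/(l+M^2/P)$, which is the
sharper form mentioned after the theorem.

\end{document}
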